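\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Matrix monotonicity of fixed order]{A short proof of Hein\"avaara's characterization of matrix monotonicity of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein\"avaara characterized the matrix monotone functions $f$ of fixed order on an arbitrary subset of the real line by the signs of divided differences of $fq^2$, where $q$ is a polynomial. We give a proof consisting of two short lemmas, one for each implication. It covers intervals and general sets at once, and uses no perturbation theory, induction or regularity of $f$. We also prove the companion characterization of matrix convexity without appealing to Kraus's theorem.
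\end{abstract}

\maketitle

\section{Introduction}

Let $F\subset\R$ and $n\geq1$. We call $f:F\to\R$ \emph{$n$-monotone} when $A\leq B$ implies $f(A)\leq f(B)$ for all $n\times n$ Hermitian matrices with spectra in $F$.\footnote{Here $A\leq B$ means that $B-A$ is positive semidefinite.} If $F$ is an interval, we call $f$ \emph{$n$-convex} when $f(tA+(1-t)B)\leq tf(A)+(1-t)f(B)$ for all $t\in[0,1]$ and all $n\times n$ Hermitian $A,B$ with spectra in $F$.

The subject begins with Loewner \cite{Low}. He showed that on an open interval, and for $n\geq2$, the $n$-monotone functions are the $C^1$ functions whose $n\times n$ matrices of first divided differences are positive semidefinite. Dobsch \cite{Dob} and Donoghue \cite{Don} replaced these matrices by Hankel matrices of derivatives, and Hein\"avaara \cite{H18} simplified the passage between the two criteria. The book \cite{Simon} is a general reference.

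In \cite{H19} Hein\"avaara found a criterion which involves no derivatives and has both classical ones as limiting cases. To state it, write for a non-empty finite set $S\subset\R$
\begin{align*}
\omega_S(x)=\prod_{s\in S}(x-s),\qquad [S]_g=\sum_{s\in S}\frac{g(s)}{\omega_S'(s)}.
\end{align*}
Thus $[S]_g$ is the divided difference of $g$ at the points of $S$. Let $\R_d[x]$ denote the real polynomials of degree at most $d$. The following are Theorems 1.3, 1.4 and 1.7 of \cite{H19}.

\begin{thm}[Hein\"avaara]\label{interval}
A function $f:(a,b)\to\R$ is $n$-monotone exactly when $[T]_{fq^2}\geq0$ for all $T\subset(a,b)$ with $\#T=2n$ and all $q\in\R_{n-1}[x]$.
\end{thm}

\begin{thm}[Hein\"avaara]\label{convex}
A function $f:(a,b)\to\R$ is $n$-convex exactly when $[T]_{fq^2}\geq0$ for all $T\subset(a,b)$ with $\#T=2n+1$ and all $q\in\R_{n-1}[x]$.
\end{thm}

\begin{thm}[Hein\"avaara]\label{general}
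Let $F\subset\R$ be arbitrary. A function $f:F\to\R$ is $n$-monotone exactly when
\begin{align*}
[T]_{fq^2}\geq0\quad\text{for all $T\subset F$ with $\#T=2k$ and all $q\in\R_{k-1}[x]$}\tag{$D_k$}
\end{align*}
holds for $k=1,\ldots,n$. If $\#F>2n$, then $(D_n)$ alone is sufficient.\footnote{In \cite{H19} this theorem is stated for complex $q$, and the proof there shows that $q^2$ is then to be read as $|q|^2$. The two forms are equivalent, since $|q|^2=(\operatorname{Re}q)^2+(\operatorname{Im}q)^2$ on $\R$.}
\end{thm}

Our main purpose is to give a simpler proof of Theorem \ref{general}, and with it of its special case, Theorem \ref{interval}.

The proof of Theorem \ref{interval} in \cite[Section 3]{H19} is built on pairs with $B-A=vv^*$ and $v$ cyclic for $A$. It computes the difference of the resolvents of such a pair and solves an inverse eigenvalue problem for them. It then joins general $A\leq B$ by a chain of rank one steps and removes the non-cyclic steps by induction on $n$, which requires a further lemma deducing $(D_{n-1})$ from $(D_n)$. The spectra along the chain may leave $F$, so Theorem \ref{general} receives a second sufficiency proof in \cite[Section 7]{H19}. Its necessity part and its last assertion still rest on Section 3 of that paper.

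Two observations make that entire section unnecessary.

\begin{itemize}
\item If $\#T=2k$, the positive and the negative terms of $[T]_{q^2}=0$ define the same Euclidean norm on $\R_{k-1}[x]$. This directly produces the matrices $A\leq B$ needed for necessity (Lemma \ref{realization}).
\item In the sufficiency proof one may add points to the spectra until there are exactly $2n+1$. Parity then forces every divided difference that occurs to have $2n$ nodes. Hence one expansion (Lemma \ref{expansion}) proves all three sufficiency statements in Theorems \ref{interval} and \ref{general}.
\end{itemize}

Both lemmas have antecedents. Lemma \ref{expansion} is adapted from \cite[Section 7]{H19}. From there we take the use of the sign of the resolvent difference and the splitting of linear factors, which is a standard way to prove theorems of Markov--Luk\'acs type. The new point is the free choice of nodes. In Lemma \ref{realization} we divide the nodes according to the sign of $\omega_T'$ and pass between the halves by polynomial interpolation. Ameur \cite[Section 2]{Ameur} uses this device to construct contractions of Hilbert couples. As we recall it, the device goes back to Sparr's proof of Loewner's theorem \cite{Sparr}, which also combines resolvent inequalities with sums of squares.

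The proof of Theorems \ref{interval} and \ref{general} is in Section \ref{monotone_sec}. In Section \ref{convex_sec} we add a direct proof of Theorem \ref{convex}.

\section{Preliminaries}

The monotone case needs only two properties of divided differences.

\begin{lem}\label{basic}
Let $S\subset\R$ have $m\geq2$ points.
\begin{enumerate}[(i)]
\item For $p\in\R_{m-1}[x]$, the number $[S]_p$ is the coefficient of $x^{m-1}$ in $p$.
\item For $y\in S$ and $g:S\to\R$ we have $[S]_{(x-y)g}=[S\setminus\{y\}]_g$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), compare coefficients in Lagrange's formula
\begin{align*}
p(x)=\sum_{s\in S}\frac{p(s)}{\omega_S'(s)}\,\frac{\omega_S(x)}{x-s}.
\end{align*}
For (ii), the term $s=y$ vanishes, and $\omega_S'(s)=(s-y)\,\omega_{S\setminus\{y\}}'(s)$ for the other $s\in S$.
\end{proof}

We also use that inversion reverses the order of positive definite matrices. Indeed, $0<X\leq Y$ gives $X^{-1/2}YX^{-1/2}\geq I$, so $X^{1/2}Y^{-1}X^{1/2}\leq I$ and $Y^{-1}\leq X^{-1}$.

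\section{Monotone case}\label{monotone_sec}

We first show that each number $[T]_{fq^2}$ in $(D_k)$ is a value of the quadratic form of some $f(B)-f(A)$.

\begin{lem}\label{realization}
Let $T\subset\R$ have $2k$ points. There are real symmetric $k\times k$ matrices $A\leq B$ with spectra in $T$, and for each $q\in\R_{k-1}[x]$ a vector $w\in\R^k$, such that
\begin{align}\label{real_id}
[T]_{gq^2}=\langle(g(B)-g(A))w,w\rangle\quad\text{for all }g:T\to\R.
\end{align}
\end{lem}

\begin{proof}
The sign of $\omega_T'$ alternates along $T$, so the sets $T_\pm=\{s\in T:\pm\omega_T'(s)>0\}$ have $k$ points each. Put
\begin{align*}
M_\pm=\diag(s)_{s\in T_\pm},\qquad E_\pm q=\left(\frac{q(s)}{|\omega_T'(s)|^{1/2}}\right)_{s\in T_\pm}.
\end{align*}
The maps $E_\pm:\R_{k-1}[x]\to\R^k$ are linear bijections, and the definition of the divided difference reads
\begin{align*}
[T]_{gq^2}=\langle g(M_+)E_+q,E_+q\rangle-\langle g(M_-)E_-q,E_-q\rangle.
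\end{align*}

Take $g=1$. The left side vanishes by Lemma \ref{basic} (i), so $U=E_+E_-^{-1}$ is orthogonal. Therefore \eqref{real_id} holds with
\begin{align*}
A=M_-,\qquad B=U^{T}M_+U,\qquad w=E_-q.
\end{align*}

Now take $g(x)=x$. By Lemma \ref{basic} (i) again, $\langle(B-A)w,w\rangle$ is the square of the coefficient of $x^{k-1}$ in $q$. Since $w=E_-q$ runs through $\R^k$, we get $A\leq B$.
\end{proof}

Conversely, every value of such a quadratic form is a sum of divided differences of this kind.

\begin{lem}\label{expansion}
Let $A\leq B$ be $n\times n$ Hermitian matrices, let $S\subset\R$ be any set of $m$ points containing their spectra, and let $f:S\to\R$ and $w\in\C^n$. Then $\langle(f(B)-f(A))w,w\rangle$ is a finite, possibly empty, sum of terms $[T]_{fq^2}$, in each of which
\begin{align*}
T\subset S,\qquad \#T=2k\geq m-2,\qquad q\in\R_{k-1}[x]
\end{align*}
for some $k\geq1$.
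\end{lem}

\begin{proof}
By the spectral theorem there are real numbers $c_s$ such that
\begin{align*}
\langle(g(B)-g(A))w,w\rangle=\sum_{s\in S}c_s\,g(s)\quad\text{for all }g:S\to\R.
\end{align*}
The choice $g=1$ gives $\sum_s c_s=0$, so the polynomial $p(x)=\sum_s c_s\,\omega_S(x)/(x-s)$ has degree at most $m-2$. Since $p(s)=c_s\,\omega_S'(s)$ for $s\in S$,
\begin{align*}
\langle(f(B)-f(A))w,w\rangle=[S]_{fp}.
\end{align*}
We may assume $p\neq0$. Then $m\geq2$, and $\alpha=\min S$ is smaller than $\beta=\max S$. For real $x\notin[\alpha,\beta]$ we have
\begin{align*}
\frac{p(x)}{\omega_S(x)}=\bigl\langle\bigl((xI-B)^{-1}-(xI-A)^{-1}\bigr)w,w\bigr\rangle\geq0,
\end{align*}
as one sees by inverting $0<xI-B\leq xI-A$ if $x>\beta$, and $0<A-xI\leq B-xI$ if $x<\alpha$. Hence the real roots of $p$ outside $[\alpha,\beta]$ have even multiplicity. Letting $x\to\pm\infty$ shows that the leading coefficient $c$ of $p$ is positive and that $\deg p\equiv m\pmod 2$. So $p$ factors over $\R$ as
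\begin{align*}
p(x)=c\prod_{i=1}^{r}\bigl((x-u_i)^2+v_i^2\bigr)\prod_{j=1}^{l}\bigl(t_j(x-\alpha)+(1-t_j)(x-\beta)\bigr),
\end{align*}
with $t_j\in[0,1]$ and $l\equiv m\pmod2$. The second product accounts for the roots in $[\alpha,\beta]$. The first, in which $v_i=0$ is allowed, accounts for all the others.

Multiply out, choosing one of the two summands in each factor. Every resulting term has degree at most $m-2$, and is the square of a real polynomial times $l$ factors equal to $x-\alpha$ or $x-\beta$. After pairs of equal factors are absorbed in the square, a non-zero term takes the form
\begin{align*}
q(x)^2\prod_{y\in Y}(x-y),\qquad Y\subset\{\alpha,\beta\},\quad \#Y\equiv m\pmod2.
\end{align*}
Put $T=S\setminus Y$. Then $\#T$ is an even number $2k\geq m-2$, and $0\leq 2\deg q\leq m-2-\#Y=2k-2$. By Lemma \ref{basic} (ii), the term contributes $[T]_{fq^2}$ to $[S]_{fp}$.
\end{proof}

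\begin{proof}[Proof of Theorems \ref{general} and \ref{interval}]
``$\Rightarrow$'': Let $T\subset F$ have $2k\leq2n$ points. Take $A\leq B$ from Lemma \ref{realization} and any $y\in T$. Applying $n$-monotonicity to $A\oplus yI_{n-k}\leq B\oplus yI_{n-k}$ gives $f(A)\leq f(B)$. Now \eqref{real_id} with $g=f$ gives $(D_k)$.

``$\Leftarrow$'': Let $A\leq B$ be $n\times n$ Hermitian matrices with spectra in $F$. Together they have at most $2n$ eigenvalues, so we can choose $S$ with
\begin{align*}
\spec(A)\cup\spec(B)\subset S\subset F,\qquad \#S=\min(\#F,\,2n+1).
\end{align*}
Every term in Lemma \ref{expansion} has $2k\leq2n+1$, so $(D_1),\ldots,(D_n)$ imply $f(A)\leq f(B)$. If $\#F>2n$, then $2n-1\leq2k\leq2n+1$. In that case $k=n$ in every term, and only $(D_n)$ is used.

Theorem \ref{interval} is the case $F=(a,b)$.
\end{proof}

\begin{rem}
The matrices in Lemma \ref{realization} are real. Hence, on any set $F$, it is enough to test $n$-monotonicity on real symmetric matrices.
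\end{rem}

\section{Convex case}\label{convex_sec}

Kraus \cite{Kraus} proved that $n$-convex functions are $C^2$ when $n\geq2$, and characterized them by matrices of second divided differences. In \cite[Section 5]{H19} Theorem \ref{convex} is derived from that result through a chain of equivalent conditions. We use instead one identity for both implications. It is a finite form of Kraus's second derivative computation, written in terms of divided differences of products as in \cite{H19}. The reduction to smooth functions is the usual regularization (see \cite{Don,H18}), together with the link between convexity and monotonicity of difference quotients, familiar from \cite{BS}.

Repeated nodes occur in this section, and we use the following classical facts about them \cite{Boor}. For $g\in C^m(a,b)$, the divided difference $[x_0,\ldots,x_m]_g$ extends continuously from distinct nodes to all of $(a,b)^{m+1}$, and
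\begin{align}\label{mvt}
[x_0,\ldots,x_m]_g=\frac{g^{(m)}(\xi)}{m!}\quad\text{for some }\xi\in[\min x_i,\max x_i].
\end{align}
If $g$ is a polynomial and $\gamma$ is a positively oriented circle around the nodes, then
\begin{align}\label{contour}
[x_0,\ldots,x_m]_g=\frac1{2\pi i}\int_\gamma\frac{g(z)\,dz}{(z-x_0)\cdots(z-x_m)}.
\end{align}

\begin{lem}\label{convex_id}
Let $C=t_1X_1+t_2X_2$ be a convex combination of $n\times n$ Hermitian matrices with spectra in $(a,b)$, and let $c_1,\ldots,c_n$ be its eigenvalues. Let $e_{j1},\ldots,e_{jn}$ be an orthonormal eigenbasis of $X_j$, with eigenvalues $\lambda_{jk}$. For $w\in\C^n$ and real $x$ put
\begin{align*}
p_{jk}(x)=\bigl|\langle(X_j-C)\adj(xI-C)w,e_{jk}\rangle\bigr|^2,
\end{align*}
where $\adj$ denotes the adjugate. Then $p_{jk}$ is a sum of two squares of elements of $\R_{n-1}[x]$, and for smooth $f:(a,b)\to\R$,
\begin{multline*}
\bigl\langle\bigl(t_1f(X_1)+t_2f(X_2)-f(C)\bigr)w,w\bigr\rangle\\
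=\sum_{j=1}^2\sum_{k=1}^n t_j\,[c_1,c_1,\ldots,c_n,c_n,\lambda_{jk}]_{fp_{jk}}.
\end{multline*}
\end{lem}

\begin{proof}
The entries of $\adj(xI-C)$ have degree at most $n-1$, so the first claim follows by taking real and imaginary parts.

For real $x$ outside the spectra, write $G=(xI-C)^{-1}$, $G_j=(xI-X_j)^{-1}$ and $H_j=X_j-C$. The resolvent identity, used twice, gives
\begin{align*}
G_j=G+GH_jG+GH_jG_jH_jG.
\end{align*}
Since $t_1H_1+t_2H_2=0$, Cramer's rule and the spectral theorem yield
\begin{align*}
\langle(t_1G_1+t_2G_2-G)w,w\rangle&=\sum_j t_j\langle G_jH_jGw,H_jGw\rangle\\
&=\sum_{j,k}\frac{t_j\,p_{jk}(x)}{(x-\lambda_{jk})\prod_i(x-c_i)^2}.
\end{align*}
This is an identity between rational functions of $x$. Multiply it by a polynomial $f$ and integrate over a large circle. By Cauchy's formula and \eqref{contour}, we obtain the lemma for polynomials. A smooth $f$ can be approximated by polynomials, uniformly with $2n$ derivatives, on a compact interval containing the spectra. Both sides pass to the limit, the right side by \eqref{mvt}.
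\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Suppose first that $f$ is smooth.

``$\Leftarrow$'': The assumed inequalities extend to repeated nodes by continuity, so every term on the right in Lemma \ref{convex_id} is non-negative.

``$\Rightarrow$'': Let $q\in\R_{n-1}[x]$. By \eqref{mvt} it suffices to show that $(fq^2)^{(2n)}\geq0$. Suppose instead that this derivative is negative on an open interval $J\subset(a,b)$. Take distinct $c_1,\ldots,c_n\in J$ and put
\begin{align*}
C=\diag(c_1,\ldots,c_n),\quad v=(1,\ldots,1)^T,\quad X_{1,2}=C\pm\varepsilon vv^*,\quad t_1=t_2=\tfrac12,
\end{align*}
with $\varepsilon>0$ so small that the spectra lie in $J$. By Lagrange interpolation there is $w\in\R^n$ with
\begin{align*}
\langle\adj(xI-C)w,v\rangle=\sum_i w_i\prod_{l\neq i}(x-c_l)=q(x).
\end{align*}
Then $p_{jk}=\varepsilon^2|\langle v,e_{jk}\rangle|^2q^2$, and not all $\langle v,e_{jk}\rangle$ vanish. By \eqref{mvt} the right side in Lemma \ref{convex_id} is negative, contradicting $n$-convexity.

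Now let $f$ be arbitrary. We claim that each of the two conditions in the theorem makes $f$ convex, and hence continuous. For $n$-convexity, use scalar matrices. For the other condition, fix $c\in(a,b)$ and put $g(x)=(f(x)-f(c))/(x-c)$ on $F=(a,b)\setminus\{c\}$. If $T\subset F$ has $2n$ points and $q\in\R_{n-1}[x]$, Lemma \ref{basic} gives
\begin{align*}
[T]_{gq^2}=[T\cup\{c\}]_{(f-f(c))q^2}=[T\cup\{c\}]_{fq^2}\geq0.
\end{align*}
By Theorem \ref{general}, $g$ is $n$-monotone, and in particular non-decreasing. As $c$ was arbitrary, $f$ is convex.

We may thus assume that $f$ is continuous. Let $\phi\geq0$ be smooth, supported in $[-1,1]$ and of integral one. The functions
\begin{align*}
f_\delta(x)=\int f(x-\delta h)\phi(h)\,dh,\qquad a+\delta<x<b-\delta,
\end{align*}
are smooth and tend to $f$ pointwise as $\delta\to0$. Each of the two conditions is a translation invariant family of linear inequalities, and each inequality involves finitely many values of the function. Hence each condition holds for $f$ if and only if it holds for every $f_\delta$. The smooth case now completes the proof.
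\end{proof}

\end{document}
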